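# Total Arrival Time in Multi-agent Path Planning: A Constant Factor from Network Flow

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper studies the problem of moving $n$ interchangeable agents to $n$ goals on a graph, without collisions, so that the sum of their arrival times is minimized. Of the three objectives that Yu and LaValle posed for this problem in 2012, this is the one their network flow method left unsolved, and it was recently proved NP-hard. For their setting of disjoint starts and goals, we give a polynomial time constant factor approximation on all graphs of bounded degree, including grids with arbitrary obstacles and any density of agents. In fact, we show that keeping agents at their goals costs only a constant factor more than letting them disappear on arrival. Hence one minimum cost flow determines the optimum up to a constant. We then show that the problem is APX-hard at maximum degree three, and that the flow bound fails if either assumption is dropped.

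## I. INTRODUCTION

In Fig. 1, each corridor holds one more agent than it has goals. One agent must therefore leave each corridor through the hub, which serves one agent per step. If agents disappear on arrival, the queue at the hub delays one agent per corridor. If they stay at their goals, no goal of a corridor can receive its final occupant until that corridor has had its turn. With many long corridors, the ratio between the two total arrival times is unbounded. This example relies on a vertex of high degree. Can such a jam be forced on a grid, or can the agents always make room for each other?

```
S - S - S - G - G \       / G
S - S - S - G - G -- hub -- G
S - S - S - G - G /       \ G
```
Fig. 1. Starts (S) and goals (G) in corridors that share a hub.

In this paper, we show that the agents can always make room. On every graph of maximum degree $\Delta$ with disjoint starts and goals, we compute in polynomial time a collision free solution whose total arrival time is at most $\Delta^{O(1)}$ times the optimum for disappearing agents. The factor does not depend on the size of the graph or the number of agents.

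Yu and LaValle [1] reduced permutation invariant (also called anonymous or unlabeled) path planning to network flow. They obtained exact algorithms for the last arrival time and the total distance, but not for the total arrival time, now usually called *sum of costs* [2]. Ma [3] proved that this objective is NP-hard, using graphs of unbounded degree in which some starts are also goals. Exact methods take exponential time [4]. The known polynomial time methods come with absolute bounds, such as $n^2$ times the diameter [5], or $n(|V|-n)$ on trees [6]. A solution minimizing the last arrival time is trivially within a factor $n$ of the optimum, and we know of no earlier guarantee of smaller order, even on grids. The constant factor results of Demaine et al. [7] concern the last arrival time on grids without obstacles.

We borrow several ideas. Time expansion comes from [1], and Fine, Atzmon, and Agmon [8] showed that it also handles prescribed deadlines at the goals. Our task is to choose these deadlines. Geometric time classes are standard for latency objectives [9], and gathering demand into growing bundles is familiar from buy-at-bulk network design [10]. Lemma 5 is a fractional, unlabeled relative of the congestion plus dilation theorem [11]. Lemma 9 uses region growing in the manner of [12], and our hardness proof adapts Ma's reduction [3].

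The paper makes three contributions. The first is the constant factor algorithm, together with the comparison to disappearing agents (Theorem 11). The second is APX-hardness at maximum degree three, which rules out an approximation scheme for bounded degree graphs unless P = NP (Theorem 12). The third is a proof that the comparison needs both bounded degree and disjointness (Theorem 13).

Section II defines the problems. Section III reduces planning to moving fractional mass along short walks of small load. Section IV finds paths that finish using the goals early but may collide. Section V removes the collisions and proves the main theorem. Section VI gives the negative results, and Section VII concludes.

## II. TOTAL ARRIVAL TIME PROBLEMS ON BOUNDED DEGREE GRAPHS

Let $G=(V,E)$ be a connected, undirected, simple graph with degrees at most $\Delta$, where $\Delta\ge3$. Let $S,T\subset V$ be disjoint sets of $n$ *starts* and $n$ *goals*. This covers the collision-free unit-distance graphs of [1] in any fixed dimension, since their adjacent edges never form acute angles.

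A *path* is a map $p:\{0,1,\ldots\}\to V$ whose consecutive values are equal or adjacent. *Step $t$* leads from time $t-1$ to time $t$. A *path set* consists of $n$ eventually constant paths $p_1,\ldots,p_n$ whose initial vertices form $S$ and whose final vertices form $T$. The *arrival time* $t_i$ is the first time from which $p_i$ is constant.¹ Two paths *collide* in step $t$ if they are at the same vertex at time $t$, or cross one edge in opposite directions in that step.

**Problem 1** *(Total Arrival Time)* Find a path set without collisions that minimizes the *cost* $\sum_i t_i$.

**Problem 2** *(Total Arrival Time with Disappearing Agents)* Find a path set of minimum cost in which no two paths $p_i,p_j$ collide in a step $t\le\min(t_i,t_j)$.

We write $\mathrm{OPT}$ and $\Lambda$ for the respective optima, so that $n\le\Lambda\le\mathrm{OPT}$. In Sections III–V, the notation $O(\cdot)$ hides factors polynomial in $\Delta$. We write $1_X$ for the indicator function of $X$ and $\|\cdot\|$ for the $\ell_1$ norm.

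¹ This is the standard convention [2], [3]: an agent may pass through its goal before settling there. The wording of [1] stops an agent at its first visit to its own goal, a restriction that the flow model of [1] does not impose.

## III. FRACTIONAL PLANS AND NETWORK FLOW

### A. The Time-expanded Network

The network with horizon $H$ has a node $(v,t)$ of unit capacity for each $v\in V$ and $0\le t\le H$. It has an arc from $(u,t-1)$ to $(v,t)$ whenever $u$ and $v$ are equal or adjacent. In an integer flow, two arcs that cross an edge in opposite directions in the same step can be replaced by two waiting arcs. Thus integer flows yield collision free paths.

**Observation 3** (see [3]) *Problem 2 is solvable in polynomial time.*

PROOF. Problem 1 has a solution that finishes within $n+|V|-1$ steps [1], so the horizon $n(n+|V|)$ suffices. Put a unit supply at $(s,0)$ for each $s\in S$. For each goal $g$, add a sink of unit demand, reachable from each $(g,t)$ at cost $t$. Compute an integer minimum cost flow. □

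A *density* is a map $V\to\mathbb R_{\ge0}$, thought of as mass on the vertices. A *fractional plan* is a sequence of densities, all at most $1$, together with the moves between them. In each step, every vertex sends to its neighbors at most the mass it held at the beginning of that step.

**Lemma 4** (cf. [8]) *Let integer deadlines $\delta_g$, $g\in T$, be given. Suppose some fractional plan from $1_S$ to $1_T$ moves no mass into or out of any goal $g$ after time $\delta_g$. Then one maximum flow computation gives a collision free path set of cost at most $\sum_g\delta_g$.*

PROOF. Delete the arcs that move into or out of $g$ after time $\delta_g$. The plan is a flow of value $n$ from $S\times\{0\}$ to $T\times\{H\}$ in the remaining network, so an integer flow of that value exists. The agent that ends at $g$ is there from time $\delta_g$ on. □

### B. Scheduling a Transport

An *$r$-transport* from a density $\mu$ to a density $\mu'$ is a finite family of walks with nonnegative weights such that:

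1. The walks starting at $v$ have total weight $\mu(v)$, and those ending at $v$ have total weight $\mu'(v)$.
2. Each walk has at most $r$ edges, possibly none.
3. The weighted number of traversals of each edge is at most $r$.

A transport *uses* the endpoints of the edges it traverses. It can be reversed. An $r$-transport followed by an $r'$-transport gives an $(r+r')$-transport, by joining walks proportionally at each vertex. The next lemma constrains only the two end densities, so a composition may pass through overloaded ones.

**Lemma 5** *Let $\mu,\mu'\le1$ and let $r\ge1$ be an integer. An $r$-transport from $\mu$ to $\mu'$ yields a fractional plan from $\mu$ to $\mu'$ with $H=20\Delta r$ steps that moves mass only on edges of the transport.*

PROOF. Let $a(v)=0$ if $\mu(v)\ge1/2$, and $a(v)=2$ otherwise. Define $b(v)$ in the same way from $\mu'$. Spread the weight of each walk uniformly over particles $u\in(0,1)$.

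For an edge of a walk, let $\alpha$ be the sum of $a$ over the interior vertices of the walk before that edge. Let $\beta$ be the sum of $b$ over the interior vertices after it. Then $\alpha+\beta\le2r$. Particle $u$ crosses the edge instantaneously at the real time
$$(1-u)\alpha+u(H-\beta).\tag{1}$$
This time lies in $(0,H)$, is within $2r$ of $uH$, and increases in $u$ with slope at least $H/2$. The particle stays at an interior vertex $v$ for time $(1-u)a(v)+ub(v)$.

Let $\rho_t$ be the density at integer time $t$, ignoring sets of measure zero. In each step, the plan sends along each edge the mass that crosses it during that step. We check the two requirements.

(Capacity) Put $s=t/H$. A particle leaves its first vertex no later than $uH$ and reaches its last vertex no earlier than $uH$. Hence particles at the ends of their walks contribute at most $(1-s)\mu(v)+s\mu'(v)$ to $\rho_t(v)$.

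By (1), a particle making an interior visit to $v$ at time $t$ has $u\le2s$ and $1-u\le2(1-s)$. Its stay is therefore at most $\eta=2((1-s)a(v)+sb(v))$. For any one visit, such particles form a fraction at most $2\eta/H$ of the walk's weight. The visits to $v$ have total weight at most $\Delta r$, so
$$\rho_t(v)\le(1-s)\big(\mu(v)+a(v)/5\big)+s\big(\mu'(v)+b(v)/5\big)\le1.$$

(Availability) At most $2\Delta r/H=1/10$ mass leaves $v$ between times $t$ and $t+1$. If no particle enters and then leaves $v$ in this interval, all of that mass was present at time $t$. Otherwise some particle $u$ stays at $v$ for less than one time unit within the interval.

If $u\le1/2$, then $a(v)=0$ and $t\le H/2+2r$. The particles with index at least $3/4$ that start at $v$ have not yet left, so $\rho_t(v)\ge1/8$. If $u>1/2$, then $b(v)=0$ and $t\ge H/2-2r-1$. The particles with index at most $1/4$ that end at $v$ have arrived, so again $\rho_t(v)\ge1/8$. In both cases $v$ holds more than it sends. □

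## IV. CLOSING THE GOALS EARLY

For a path set, possibly with collisions, the *closing time* $\tau_g$ of a goal $g$ is the last step in which an agent enters or leaves $g$. An optimal solution of Problem 2 can have $\sum_g\tau_g$ far above $\Lambda$, because one late agent may cross many goals. In this section we repair this while keeping the traffic on every edge low.

A *static flow* $z$ assigns an integer to each oriented edge, changing sign when the orientation is reversed. Its net outflow at $v$ is $\partial z(v)$, and $\|z\|$ counts each edge once. In the following lemma, $z_j$ is the work postponed to time $2^j$ or later.

**Lemma 6** *In polynomial time one can compute edge sets $B_0\supseteq B_1\supseteq\cdots$, eventually empty, and static flows $z_j$ supported on $B_j$, such that $\partial z_0=1_S-1_T$ and*
$$|z_j(e)-z_{j+1}(e)|\le3\cdot2^j\ \ (e\in E),\qquad\sum_j2^j|B_j|\le8\Lambda,\qquad\sum_j2^j\|\partial z_j\|\le64\Lambda.$$

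PROOF. Solve Problem 2. For $0\le j\le J$, let class $j$ consist of the $n_j$ agents with $2^{j-1}<t_i\le2^j$, and let $x_j$ be the net flow of their paths. Then
$$|x_j(e)|\le2^j,\qquad\sum_j\|x_j\|\le\Lambda,\qquad\sum_j2^jn_j\le2\Lambda.$$

(Construction) For $j>J$, set $w_j=z_j=0$ and $B_j=\emptyset$. For $j=J,\ldots,0$, put $\theta=2^j$ and start from $w=w_{j+1}+x_j$. While the edges whose values are not multiples of $\theta$ contain a cycle, push flow around that cycle until one value becomes a multiple. No value changes sign during a push, so $\sum_{e\notin B_{j+1}}|w(e)|$ changes linearly. Choose a direction in which it does not increase.

Call the result $w_j$. Each value has changed by less than $\theta$, and the edges whose values are not multiples of $\theta$ form a forest. Define
$$B_j=B_{j+1}\cup\{e:|w_j(e)|>\theta/4\},\qquad z_j=w_j-\psi(w_j).$$
Here $\psi$ is the $\theta$-periodic function equal to $x$ on $[-\theta/4,\theta/4]$ and to $\theta/2-x$ on $[\theta/4,3\theta/4]$. It is odd, maps integers to integers, and satisfies
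$$|\psi|\le\theta/4,\qquad|\psi(x+y)-\psi(x)|\le\min(|y|,\theta/2).$$
Thus $z_j$ is supported on $B_j$, and $|z_j-z_{j+1}|\le\theta+\theta+\theta/4+\theta/2<3\theta$. Also $z_0=w_0$, so $\partial z_0=1_S-1_T$.

(Support) With $W_j=\sum_{e\notin B_j}|w_j(e)|$, the choice of directions gives
$$W_j+2^{j-2}|B_j\setminus B_{j+1}|\le W_{j+1}+\|x_j\|.$$
Summing over $j$ yields $\sum_j2^j|B_j\setminus B_{j+1}|\le4\Lambda$, and hence $\sum_j2^j|B_j|\le8\Lambda$.

(Net outflow) Fix $j$ and let $b=\partial w_j$, so $\|b\|=2\sum_{l\ge j}n_l$. Root each tree of the forest, including isolated vertices. Let $\beta_v$ and $m_v$ be the sums of $b$ and $|b|$ over the subtree of $v$. Modulo $\theta$, the flow from $v$ to its parent equals $\beta_v$, and $\beta_v$ vanishes at a root. Therefore $f=\psi(w_j)$ satisfies
$$\partial f(v)=\psi(\beta_v)-\sum_{c\text{ child of }v}\psi(\beta_c).$$

Call $v$ *light* if $m_v\le\theta/4$, and *heavy* otherwise. At a light vertex, $\partial f(v)=b(v)$. At a heavy vertex, set aside one heavy child if there is one. Then
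$$|\partial f(v)|\le|b(v)|+2\sum_{\text{other children }c}\min(m_c,\theta/2).$$
The light children of heavy vertices have disjoint subtrees, so their $m_c$ sum to at most $\|b\|$. The heavy children not set aside are no more numerous than the heavy vertices without heavy children. There are at most $4\|b\|/\theta$ of the latter. Hence $\|\partial f\|\le7\|b\|$ and $\|\partial z_j\|\le16\sum_{l\ge j}n_l$, which gives the last bound. □

We now execute these flows greedily, ignoring collisions.

**Theorem 7** *In polynomial time one can compute a path set, possibly with collisions, such that $\sum_g\tau_g\le65\Lambda$ and, for every $t$, each edge is traversed at most $6t$ times in the first $t$ steps.*

PROOF. Just before step $2^j$, place $|z_j(e)-z_{j+1}(e)|$ tickets on each edge $e$, valid in the direction of that flow. In every step, each vertex sends out as many of its agents as it can, each spending one outgoing ticket. Unused tickets remain valid. The first bound of Lemma 6 gives the bound $6t$. The total number of moves is at most $\sum_j3\cdot2^j|B_j|\le24\Lambda$.

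Consider a step $t$ with $2^j\le t<2^{j+1}$. At its beginning, let $v$ have $y(v)$ agents, $\mathrm{out}(v)$ outgoing tickets, and $\mathrm{in}(v)$ incoming tickets. Spending a ticket preserves $y-\mathrm{out}+\mathrm{in}$, so
$$y-\mathrm{out}+\mathrm{in}=1_S-\partial(z_0-z_{j+1})=1_T+\partial z_{j+1}.$$
If $y'(v)>0$ agents stay at $v$ in this step, then all outgoing tickets of $v$ are spent, and
$$y'(v)=1_T(v)+\partial z_{j+1}(v)-\mathrm{in}(v).\tag{2}$$
For large $t$, no agent moves and (2) gives $y\le1_T$. Thus the agents end on $T$.

Suppose $m_t$ agents move in step $t$. By (2), at least $n-m_t-\|\partial z_{j+1}\|$ goals have a staying agent. If such a goal is not an endpoint of an edge of $B_{j+1}$, then (2) shows that it has no incoming tickets. Its outgoing tickets are spent in this step, and its edges never receive new ones. Its closing time is therefore at most $t$. Consequently
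$$|\{g:\tau_g>t\}|\le m_t+\|\partial z_{j+1}\|+2|B_{j+1}|.$$
Summing over $t\ge1$ gives $\sum_g\tau_g\le n+24\Lambda+32\Lambda+8\Lambda\le65\Lambda$. □

## V. A CONSTANT FACTOR APPROXIMATION ALGORITHM

The paths of Theorem 7 may stack many agents on one vertex. At each time that is a power of two, we move the surplus to vertices with spare room. Reopening a closed goal at time $\theta$ costs about $\theta$, so few goals may be disturbed.

Fix the path set of Theorem 7 and a power of two $\theta\ge1$. Let $y_\theta$ be the density of agents at time $\theta$, and put
$$D=\{g\in T:\tau_g\le\theta\},\qquad k=|T\setminus D|,\qquad M=\sum_{g\in D}(\tau_g/\theta)^2.$$
From time $\theta$ on, each $g\in D$ holds exactly one agent, which we call *settled*. Its walk $P_g$ from its start has at most $\tau_g$ edges. The other $k$ agents are *active*.

### A. Finding Room

Settled agents have left their starts empty. We show that these starts provide compact parking areas within reach.

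Let $V$ be partitioned into $D$, $R$, and $F$, with all starts of settled agents in $R$. In the application, the vertices of $R$ have room and those of $F$ are more than half full. We use the following terms.

- The *weight* of a vertex set is its number of vertices outside $F$.
- An edge $e$ has *length* $c(e)=0$ if both ends are in $F$, and $c(e)=1$ otherwise.
- A *block* is a connected vertex set of weight between $18\theta$ and $18\Delta\theta$.
- A *lot* is a block with at least $\theta$ vertices of $R$.

**Observation 8** *Every connected set of weight at least $18\theta$ can be partitioned into blocks in polynomial time.*

PROOF. Take a spanning tree, and repeatedly delete an edge that leaves weight at least $18\theta$ on both sides. In each remaining tree, direct every edge away from a side of weight below $18\theta$. Some vertex has no outgoing edge, so that tree has weight at most $\Delta(18\theta-1)+1$. □

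**Lemma 9** *Let $Q_1,\ldots,Q_m$ be disjoint blocks that are not lots, and let $K=400\Delta$. In polynomial time one can find a family of disjoint lots and, for each $i$, a route in $G$ from $Q_i$ to one of these lots, such that:*

1. *Each edge lies on at most $K$ routes, and each lot is the target of at most $K$ routes.*
2. *The routes have total length at most $K(m\theta+M)$.*

PROOF. Choose $\theta$ vertices of $D$ in each $Q_i$, forming a set $U$ of size $m\theta$. We maintain a family $\mathcal L$ of disjoint lots, initially empty. Consider the problem of sending one unit from each vertex of $U$ to vertices of these lots. Each edge may carry $K\theta$ units at cost $c(e)/\theta$ per unit, and each lot may absorb $K\theta$ units.

Suppose there is a flow of cost at most $K(|U|+M)$. Divide it by $\theta$, and feed the chosen vertices of each $Q_i$ from one new source. This is a flow with unit supplies, capacities $K$, and total length at most $K(m\theta+M)$. An integer minimum cost flow then gives the routes.

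Otherwise, linear programming duality gives $d:V\to\mathbb R_{\ge0}$ with
$$\sum_{u\in U}d(u)>K(|U|+M+\Pi),\tag{3}$$
where
$$\Pi=\theta\sum_{e\in E}\lambda(e)+\theta\sum_{L\in\mathcal L}\max_Ld,\qquad\lambda(uv)=\max\{0,\ |d(u)-d(v)|-c(uv)/\theta\}.$$
Indeed, the dual maximizes $\sum_Ud-K\Pi$, and it is unbounded if no flow exists. We use $d$ to enlarge $\mathcal L$, which can happen at most $|V|$ times.

For real $x$, let $Z(x)$ be the union of the components of $G[\{d>x\}]$ that have weight at least $18\theta$. At most $|V|$ distinct nonempty sets arise. Partition each into blocks. If the partition of some $Z(x)$ has more lots than there are members of $\mathcal L$ meeting $Z(x)$, replace those members by these lots. We assume that no such exchange exists and contradict (3).

(One level) Fix an integer $h\ge1$. Let $N_h$ be the number of lots $L\in\mathcal L$ with $\max_Ld>h$. For $g\in D$, let $I_g$ be the interval $[\min_{P_g}d,\ d(g)]$, and let $o_h(g)$ be the length of $I_g\cap[h,h+1]$. We claim that
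$$|Z(h+1)\cap D|\le8\sum_{g\in D}o_h(g)^2+324\Delta\theta N_h.\tag{4}$$

Consider the increasing sets $Z_i=Z(h+2^{-i})$, $i\ge0$, and let $a_i=|Z_i\cap D|$. We may assume $a_0>0$. Take the first $i$ with $a_{i+1}<4a_i$, so that $a_i\ge4^ia_0$. For each $g\in Z_i\cap D$, either $P_g$ lies in $Z_{i+1}$ or $o_h(g)\ge2^{-i-1}$. If the second alternative holds for at least half of these goals, then $\sum_go_h(g)^2\ge a_0/8$, and (4) follows.

Otherwise $Z_{i+1}$ contains at least $a_i/2>a_{i+1}/8$ starts of settled agents. Thus $R$ accounts for at least $1/9$ of its weight. The vertices of $R$ in blocks that are not lots account for at most $1/18$ of that weight. The lots in the partition of $Z_{i+1}$ therefore have total weight at least $a_0/18$, and there are at least $a_0/(324\Delta\theta)$ of them. As no exchange exists, $N_h$ is at least this number. This proves (4).

(All levels) We have $|I_g|\le\tau_g/\theta+\lambda(P_g)$, where $\lambda(P_g)$ sums $\lambda$ along the walk. Considering which of the two terms is larger gives
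$$\sum_ho_h(g)^2\le\min(|I_g|,|I_g|^2)\le4(\tau_g/\theta)^2+2\lambda(P_g).$$
Theorem 7 gives $\sum_g\lambda(P_g)\le6\theta\sum_e\lambda(e)\le6\Pi$. Also $\theta\sum_hN_h\le\Pi$. Summing (4), we obtain
$$\sum_{h\ge1}|Z(h+1)\cap D|\le32M+(96+324\Delta)\Pi.\tag{5}$$

Let $d_i=\min_{Q_i}d$. The block $Q_i$ lies in $Z(h+1)$ whenever $h+1<d_i$, which holds for at least $d_i-2$ values of $h$. Hence $\theta\sum_i(d_i-2)$ is at most the left side of (5). A simple path in $Q_i$ has length at most $36\Delta\theta$, so on $Q_i$ we have $d\le d_i+36\Delta+\sum_{e\subseteq Q_i}\lambda(e)$. Together these bounds give
$$\sum_{u\in U}d(u)\le(36\Delta+2)|U|+32M+(97+324\Delta)\Pi,$$
contradicting (3). □

### B. Parking the Surplus

**Lemma 10** *In polynomial time one can find a density $\mu_\theta\le1$ and an $O(\theta)$-transport from $y_\theta$ to $\mu_\theta$ that uses $O(k+M)$ goals.*

PROOF. Put $K'=\Delta(3K+2)+1$ and $\varepsilon=1/(36\Delta K')$. We compose three transports.

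(Retreat) Let $A$ be the set of starts of active agents. It contains no goal. Split each active agent into pieces of mass $\varepsilon$. One at a time, each piece follows its agent's walk backward, beginning at its position at time $\theta$. It stops at the first vertex outside $A$ at which no piece has yet stopped. If there is no such vertex, it stops at its own start.

This is a $6\theta$-transport. Let $W$ be the set of stopping vertices outside $A$. Then $|W|\le k/\varepsilon$, and the pieces visit only $W\cup A$. The new density $\nu$ equals $1+\varepsilon$ on $D\cap W$ and $1$ on $D\setminus W$. It is at most $1$ on $A$ and at most $\varepsilon$ elsewhere.

(Small components) Let $C$ be a component of $G-(D\setminus W)$. Active agents avoid $D$ from time $\theta$ on, so those in $C$ eventually fill exactly the goals of $C\setminus D$. Their pieces also stay in $C$. Hence $\nu(C)=|C\cap T|$.

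Call $C$ *small* if fewer than $18\theta$ of its vertices belong to $D$ or have mass at most $1/2$. Every goal is such a vertex, so a small component has $\nu(C)<18\theta$ and hence $|C|<54\theta$. In each small component, move the mass along simple paths to obtain $1_{C\cap T}$. This is a $54\theta$-transport, and it uses only goals in $W\cup(T\setminus D)$.

Now let $F$ consist of the vertices outside $D$ with mass above $1/2$, and let $R=V\setminus(D\cup F)$. The starts of settled agents lie outside $A\cup T$, so they belong to $R$.

(Large components) The remaining components have weight at least $18\theta$. Partition them into blocks. The density exceeds $1$ only at the vertices of $D$ in these blocks, each of which has *surplus* $\varepsilon$. Suppose $m$ of the blocks are not lots. Each of those has at least $17\theta$ vertices of $D\cap W$, so $m\theta\le k/\varepsilon$. Apply Lemma 9 to them.

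Give each block $Q$ a walk. If $Q$ is a lot, the walk is a tour around a spanning tree of $Q$. Otherwise it is such a tour, then the route of $Q$, then a tour of the target lot. Together the walks traverse each edge at most $3K+2$ times, so each vertex occurs on them at most $K'$ times. Outside $W\cup(T\setminus D)$, they contain $O(m\theta+M)$ goals by Lemma 9. Thus they contain $O(k+M)$ goals in all.

Cut each walk as soon as it has both completed the tour of its own block and made $\theta$ visits to $R$. It then makes $O(\theta)$ visits to $R$. The surplus of its block is $\sigma\le18\Delta\varepsilon\theta\le\theta$. Deposit $\sigma/\theta$ at each of the first $\theta$ visits to $R$. A vertex of $R$ receives at most $18\Delta\varepsilon K'=1/2$ in total. The resulting density $\mu_\theta$ is therefore at most $1$.

The walks may be long, so we move the surplus by relay. At each visit to a vertex of $D\cup F$, borrow mass $1/(2K')$ from that vertex. This is possible because the vertex has mass at least $1/2$ apart from its surplus. Regard one walk as a line of positions. Match the loans plus the surplus to the loans plus the deposits, preserving their order along the line.

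The cumulative sums of these two distributions differ by at most $\sigma$. Hence at most $\theta$ mass crosses any edge of the line. For the same reason, the loans strictly between the two ends of any matched portion total at most $\theta$. Such a portion passes at most $2K'\theta$ visits to $D\cup F$ and $O(\theta)$ visits to $R$. Over all walks, this is an $O(\theta)$-transport that returns every loan. □

### C. The Algorithm

**Theorem 11** *For a graph of maximum degree $\Delta$ with disjoint starts and goals, a collision free path set of cost at most $\Delta^{O(1)}\Lambda$ can be computed in deterministic polynomial time. In particular,*
$$\Lambda\le\mathrm{OPT}\le\Delta^{O(1)}\Lambda,$$
*and Problem 1 has a constant factor approximation on graphs of bounded degree.*

PROOF. Compute the path set of Theorem 7. Let $\Theta$ be the least power of two that is at least every closing time. Apply Lemma 10 at $\theta=1,2,4,\ldots,\Theta$. At $\Theta$ there is no active agent, and we take $\mu_\Theta=y_\Theta=1_T$. Let $Y_\theta$ consist of the goals used by the transport at $\theta$ and the goals with $\tau_g>\theta$. Then
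$$\sum_\theta\theta|Y_\theta|=O\Big(\sum_{g\in T}\Big[\sum_{\theta<\tau_g}\theta+\sum_{\theta\ge\tau_g}\frac{\tau_g^2}{\theta}\Big]\Big)=O\Big(\sum_{g\in T}\tau_g\Big)=O(\Lambda),\tag{6}$$
since both inner sums are geometric.

We form a fractional plan in phases. The first phase is the $O(1)$-transport $1_S\to y_1\to\mu_1$. For each $\theta<\Theta$ there follows the phase
$$\mu_\theta\to y_\theta\to y_{2\theta}\to\mu_{2\theta}.$$
Its outer parts come from Lemma 10, and its middle part comes from Theorem 7. It is an $O(\theta)$-transport between densities at most $1$, and it uses only goals of $Y_\theta\cup Y_{2\theta}$. By Lemma 5 it takes $O(\theta)$ steps, so it ends by time $O(\theta)$.

Let $\delta_g$ be the end of the last phase that uses $g$. Then $\delta_g=O(1+\sum_{\theta:\,g\in Y_\theta}\theta)$, and (6) gives $\sum_g\delta_g=O(n+\Lambda)=O(\Lambda)$. Lemma 4 now supplies the path set. The horizon is $O(\Lambda)$, which is polynomial in $|V|$. □

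## VI. LIMITS OF APPROXIMATION

### A. Hardness at Degree Three

We use the following result of Feige [13]. Consider formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. For some $\gamma>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a fraction $\gamma$ of the clauses. The height function and the literal gates below follow Ma [3].

**Theorem 12** *For some $\delta>0$, Problem 1 has no polynomial time $(1+\delta)$-approximation on graphs of maximum degree three, unless P = NP.*

PROOF. Color the $q$ clauses with $1,\ldots,13$ so that clauses sharing a variable get different colors. Every vertex of our graph has a height, and every edge joins consecutive heights. A *wire* is a path with new interior vertices that climbs by one along each edge.

- Each literal has a *spine*, a path with heights $-8,\ldots,8$. Its vertices at heights $0$ and $8$ are goals. The first of these is its *gate*. A *blocking* start at height $-10$ is wired to the spine at height $1$.
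- Each variable has an *early* start at height $-10$, wired to both of its spines at height $-8$. It also has a *late* start at height $-24$, wired to both at height $-7$.
- A clause of color $c$ has a start at height $-10-c$ and a goal at height $8$. If it contains the $i$th occurrence of a literal, its start is wired to that spine at height $-i$. The spine's vertex at height $1+i$ is wired to its goal.

All degrees are at most three. If the graph is disconnected, its components can be solved separately. Let $B=O(q)$ be the total height of the goals minus that of the starts. Call an agent *tight* if it climbs in every step until its arrival. The cost is at least $B$ plus the number of agents that are not tight.

(Completeness) Given a satisfying assignment, send each early agent to the false gate and each late agent to the true gate. Send each blocking agent to the top of its spine, and each clause agent through a true gate to its clause goal. Let all agents be tight. Two moving agents can meet only if they start at equal heights, and such agents have disjoint routes. The only goals crossed are true gates. Clause agents reach them by time $23$, and late agents at time $24$. So there are no collisions, and the cost is $B$.

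(Soundness) Suppose the early agent and both blocking agents of a variable are tight. The early agent reaches a gate at time $10$. It must stay there, since otherwise it meets a blocking agent at time $11$. Declare that literal false. Set all other variables arbitrarily.

A tight clause agent reaches one of its gates after time $10$. If all three of its variables were set by the rule above, that literal is true. Thus each agent that is not tight accounts for at most five violated clauses. In the negative case, the cost is at least $B+\gamma q/5$. □

### B. Both Assumptions Are Needed for the Flow Bound

**Theorem 13** *There are trees with disjoint starts and goals for which $\mathrm{OPT}/\Lambda=\Omega(\sqrt\Delta)$. If starts may also be goals, there are trees of maximum degree three for which $\mathrm{OPT}/\Lambda=\Omega(\sqrt n)$.*

PROOF. (Degree) As in Fig. 1, attach to a hub $k=w^2$ single goals and $k$ corridors. Counting from the hub, each corridor has $w$ goals followed by $w+1$ starts. In Problem 2, the first $w$ agents of each corridor arrive at time $w$, and the remaining agents cross the hub in turn. Hence $\Lambda=O(k^2)$.

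In Problem 1, let $s_i$ be the first step in which an agent moves from corridor $i$ to the hub. These steps are distinct. Just before step $s_i$, for each $1\le l\le w$, at least $w+2-l$ agents are at positions $l$ and beyond, where there are only $w+1-l$ goals. So an agent must still leave goal $l$, whose final occupant arrives no earlier than $s_i$. Thus $\mathrm{OPT}\ge wk^2/2$, while $\Delta=2w^2$.

(Overlap) Take a complete binary tree with $k$ leaves, and attach a corridor of $k+1$ vertices to each leaf. All these vertices are starts, and all except the corridor tips are goals. Attach a path of $k$ further goals to the root. In Problem 2 only the agents at the tips need to move, so $\Lambda=O(k^2)$.

In Problem 1, at most $k/2$ agents have left through the root by time $k/2$. At least $k/2$ corridors are then completely full, and an agent must still leave each of their goals. Hence $\mathrm{OPT}\ge k^3/4$, while $n=O(k^2)$. □

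## VII. CONCLUSION, FUTURE WORK, AND OPEN PROBLEMS

On bounded degree graphs with disjoint starts and goals, network flow determines the optimal total arrival time up to a constant, and a solution within that constant can be found in polynomial time. With Theorem 12, this makes the problem APX-complete for every fixed $\Delta\ge3$.

Our constant is very large, and we have not tried to optimize it. The true worst case of $\mathrm{OPT}/\Lambda$ on grids is unknown. Since the graphs of Theorem 12 need not be planar, an approximation scheme for grids also remains possible. Finally, we do not know whether a constant factor can be achieved when degrees are unbounded or when starts and goals overlap. By Theorem 13, such a result would need a stronger lower bound than $\Lambda$.
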